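# The matter transfer function and the Mészáros effect in multifluid $R^n$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow the adiabatic scalar perturbations of a flat radiation–dust universe in $R^n$ gravity from the initial singularity, through horizon entry and equality, to late times. Earlier analytic solutions hold in a single epoch, and only far inside or far outside the Hubble radius. We solve both epochs at every wavelength, by an entire series and quadratures for radiation and by a ${}_2F_3$ function for dust. We also derive the quasi-static equation across equality, with an error estimate. These results fix both ends of the matter transfer function. Its large-scale amplitude is a ratio of Gamma functions. On small scales the logarithm of General Relativity is replaced by a constant for $n>1$ and by a power of the wavenumber for $n<1$, with a coefficient that we prove never vanishes. It follows that small scales are suppressed even when the known bound $n>2/3$ is violated.

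## 1. Introduction

Theories with an $f(R)$ Lagrangian are among the simplest alternatives to General Relativity (GR) [1]. Different theories can share an expansion history, so much of the power to distinguish them lies in the growth of structure. The central quantity is the transfer function, which relates the primordial curvature perturbation to the late-time density contrast. In GR its shape is set by the Mészáros effect [2]: modes that enter the Hubble radius before radiation–dust equality grow only logarithmically until dust dominates. The resulting small-scale form is known analytically [3, 4].

Much less is known in fourth order gravity, even for $R^n$ models. Using the 1+3 covariant approach [5], Carloni, Dunsby and Troisi [6] found the long wavelength solutions for a single fluid. Abebe, Abdelwahab, de la Cruz-Dombriz and Dunsby [7] gave the multifluid equations and solved them in the short and long wavelength limits of each epoch. Neglecting the radiation perturbation and making a quasi-static approximation, they obtained $\Delta=C_1+C_2t^{1-n}$ for dust in the radiation epoch. Requiring this to grow more slowly than the scale factor led to the bound $n>2/3$.

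Horizon entry has been treated numerically, on the dust solution in [8] and on a full expansion history in [9]. In [9] the spectrum at equality was taken from $\Lambda$CDM, and the outcome depended on the initial data chosen. Analytic work has concentrated on sub-horizon scales. It includes the growth exponents of conformally related scalar field models [10], the spectral tilt and a hypergeometric solution for viable $f(R)$ models [11, 12], and studies of the limits of the quasi-static approximation [13, 14]. That approximation remains the basis of recent analyses [15].

Limiting solutions supply exponents, from which spectral slopes can be guessed by matching at horizon entry. They do not supply amplitudes, and so cannot tell whether primordial perturbations excite the mode $t^{1-n}$ at all. The aim of this paper is to solve that connection problem for the full linear equations. As far as we know, this has not been done before.

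We consider

$$\frac{4-\sqrt6}{5}<n<\frac{4+\sqrt6}{5},\qquad n\neq\tfrac34,\ 1. \tag{1}$$

The interval is the whole range in which the radiation solution $a\propto t^{n/2}$ has positive density [16]. The value $n=1$ is GR, and $n=3/4$ is a bifurcation point of the background. Define

$$s=\frac{2(1-n)}{2-n},\qquad s_+=\max(s,0),\qquad \alpha=\begin{cases}1,&3/4<n<1,\\ 2n/(3-2n),&\text{otherwise.}\end{cases} \tag{2}$$

Then $0<s^2<2/3$, and $\alpha$ lies in $(1/4,1]$ or in $(2,7)$. Let $p>0>p_-$ be the roots of

$$P(\lambda)=\lambda^2+(\alpha-1)\lambda-\tfrac23M,\qquad M=9\alpha-\alpha^2-2>0. \tag{3}$$

Let $\Delta(k,\eta)$ be the dust density contrast at conformal time $\eta$ in the adiabatic mode of unit primordial amplitude. Our main result is that $T(k)=\lim_{\eta\to\infty}\eta^{-p}\Delta(k,\eta)$ exists and satisfies

$$T(k)\sim C_d\,k^{p}\quad(k\to0),\qquad T(k)\sim K\,C_r\,k^{s_+}\quad(k\to\infty). \tag{4}$$

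The constant $C_d$ is given in closed form in (46), $C_r$ is given by (38), and $K$ is defined by (22). All three are strictly positive, and $p>s_+$, for every $n$ in (1).

The paper is arranged as follows. Sections 2 and 3 give the perturbation equations and the background. Sections 4 and 5 treat short and long wavelengths on the two-fluid background. In section 6 we solve each epoch at all wavelengths. Section 7 proves (4) and discusses the Mészáros effect, and section 8 concludes.

We set $c=8\pi G=1$ and use the signature $(-+++)$. Dots and primes denote derivatives with respect to proper and conformal time. With $F=df/dR>0$ and $f_{RR}=d^2f/dR^2\neq0$, the field equations are

$$FR_{ab}-\tfrac12fg_{ab}-\nabla_a\nabla_bF+g_{ab}\Box F=T_{ab}. \tag{5}$$

The source consists of two non-interacting perfect fluids, dust and radiation, with total density $\mu=\mu_d+\mu_r$.

## 2. Equations in the Dust Frame

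### 2.1 Inhomogeneity Variables

We take $u^a$ to be the 4-velocity of the dust. It is geodesic and, for scalar perturbations, irrotational. To first order, the Raychaudhuri equation, the trace of (5) and the Gauss equation for the 3-curvature $\tilde R$ are

$$\dot\Theta+\tfrac13\Theta^2+\frac1F\left(\mu-\tfrac12f-\Theta\dot F+\tilde\nabla^2F\right)=0, \tag{6}$$

$$\ddot F+\Theta\dot F-\tilde\nabla^2F=\tfrac13(\mu_d+FR-2f), \tag{7}$$

$$\tfrac12\tilde R=\frac1F\left[\mu+\tfrac12(FR-f)-\Theta\dot F+\tilde\nabla^2F\right]-\tfrac13\Theta^2 . \tag{8}$$

Let $\delta$ denote the harmonic component, of wavenumber $k$, of a perturbation on the surfaces orthogonal to $u^a$. It differs from the covariant operation $a^2\tilde\nabla^2$ used in [6, 7] only by the constant factor $-k^2$. Our gauge-invariant variables are

$$\Delta=\frac{\delta\mu_d}{\mu_d},\quad \Delta_r=\frac{\delta\mu_r}{\mu_r},\quad \Sigma=\Delta-\tfrac34\Delta_r,\quad \varphi=\frac{\delta F}{F},\quad \psi=-\frac{a^2\delta\tilde R}{4k^2}. \tag{9}$$

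### 2.2 Second-order Equations

Put $\tau=\ln\eta$, $\vartheta=d/d\tau$ and $x=k\eta$. The background enters through

$$h=\vartheta\ln a,\quad \ell=\vartheta\ln F,\quad M_{d,r}=\frac{\eta^2a^2\mu_{d,r}}{F},\quad m_0=\frac{\eta^2a^2f}{2F},\quad m=\frac{\eta^2a^2F}{f_{RR}}, \tag{10}$$

and the combinations $m_1=M_d+M_r-m_0+m/2$ and $m_2=(M_d-4m_0+m)/3$.

Conservation of dust gives $\delta\Theta=-\dot\Delta$. If $\theta$ is the comoving divergence of the radiation velocity, conservation of radiation gives $\Delta_r'=\frac43(\Delta'-\theta)$ and $\theta'=k^2\Delta_r/4$. Hence $\theta=\Sigma'$. Linearizing (6) and (7) with $\delta R=F\varphi/f_{RR}$, we obtain the closed system

$$\vartheta^2\Delta+(h-\ell-1)\vartheta\Delta+3h\,\vartheta\varphi+(x^2+m_1)\varphi=M_d\Delta+\tfrac43M_r(\Delta-\Sigma), \tag{11}$$

$$\vartheta^2\varphi+(2h+2\ell-1)\vartheta\varphi+(x^2+m_2)\varphi=\ell\,\vartheta\Delta+\tfrac13M_d\Delta, \tag{12}$$

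$$\vartheta(\vartheta-1)\Sigma=\tfrac13x^2(\Delta-\Sigma). \tag{13}$$

This is the dust-frame counterpart of the radiation–dust system of [7], and it holds for any $f(R)$. Equation (8) and the momentum constraint give

$$-2x^2\psi=M_d(\Delta-\varphi)+M_r(\Delta_r-\varphi)+(m_0-x^2)\varphi-3h\,\vartheta\varphi+(2h+\ell)\vartheta\Delta, \tag{14}$$

$$2\vartheta\psi=\vartheta\varphi+(\ell-h)\varphi+\frac{4M_r}{3x^2}\vartheta\Sigma . \tag{15}$$

Equation (15) also follows by differentiating (14).

## 3. Background Setup

We now take $f=f_0\,\mathrm{sgn}(R)|R|^n$ with $f_0>0$. The fixed points below and their local stability are known [16, 17, 18]. We need the orbit joining them and its rate of approach, so we include a short derivation.

Let $b=aF$, $B=n/(n-1)$ and $V=a^4(FR-f)/2\propto a^{4-B}b^B$. In terms of the constants $D=\mu_da^3$ and $E=\mu_ra^4$, the flat background obeys

$$3a'b'=Da+E+V,\qquad 3a''=BV/b,\qquad 3b''=D+(4-B)V/a. \tag{16}$$

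Let $\Omega_d,\Omega_r,\Omega_V$ be $Da,E,V$ divided by $3a'b'$, so that they sum to one. Put $q=d\ln b/d\ln a$, $q_*=(3-2n)/n$ and $N=\ln a$. Then

$$\begin{aligned}
&\frac{d\Omega_d}{dN}=(1-\Lambda)\Omega_d,\qquad \frac{d\Omega_r}{dN}=-\Lambda\Omega_r,\qquad \frac{d\Omega_V}{dN}=[1+B(q-q_*)-\Lambda]\Omega_V,\\
&\frac{dq}{dN}=q\,[2-q-\Omega_r-B(q+q_*)\Omega_V],\qquad \Lambda=1-\Omega_r+B(q-q_*)\Omega_V .
\end{aligned} \tag{17}$$

The radiation solution has $a\propto\eta^{1-s}$ and $F\propto\eta^{2s}$. It is the fixed point with $\Omega_d=0$, $q=(1+s)/(1-s)$ and $\Omega_V=s^2/(2-2s^2)$. Its eigenvalues are $1$ and the two numbers $\lambda/(1-s)$ with $\lambda^2+\lambda+4-6s^2=0$, which have negative real part. Exactly one orbit therefore leaves it into $\Omega_d>0$. This orbit is our background.

Its end point has $\Omega_r=0$ and

$$\bar q=\frac2\alpha,\qquad \bar\Omega_d=\frac{M}{6\alpha}>0,\qquad \bar\Omega_V=\frac{(\alpha-1)(\alpha-2)}{6\alpha}\ge0 . \tag{18}$$

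To see this we use a monotone function of the kind familiar from [19],

$$W=\bar\Omega_d\ln\Omega_d+\bar\Omega_V\ln\Omega_V+\ln\frac{q}{(q+\bar q)^2}.$$

By (17),

$$(q+\bar q)\frac{dW}{dN}=2q\,\Omega_r+\frac{2+\bar q}{2\bar q}(q-\bar q)^2+2B(q_*-\bar q)\,q\,\Omega_V. \tag{19}$$

The last term vanishes unless $3/4<n<1$. In that case $B<0$ and $q_*<\bar q=2$, so it is non-negative. Thus $W$ increases, which confines the orbit to a compact set on which $W$ is smooth. By LaSalle's invariance principle, $\Omega_r=0$ and $q=\bar q$ on the limit set. The equation for $q$ then gives $\Omega_V=\bar\Omega_V$.

At the end point $a\propto\eta^\alpha$. This means $a\propto t^{2n/3}$, except for $3/4<n<1$, where $a\propto t^{1/2}$. Let $\gamma_\pm$ be the roots of

$$\gamma^2+(\alpha+1)\gamma+\frac{2M(\alpha-1)}{\alpha-2}=0. \tag{20}$$

The eigenvalues at the end point are $-1$ and $\gamma_\pm/\alpha$ if $\alpha\ne1$. They are $-1$, $-2$ and $B(2-q_*)$ if $\alpha=1$. All have negative real part, so both ends of the orbit are approached exponentially.

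Finally, $(a/a')'=1-Bq\Omega_V$ tends to $1/(1-s)$ in the past and to $1/\alpha$ in the future. We may therefore take $0<\eta<\infty$, with $\eta=1$ at equality, and $h$ converges exponentially in $\tau$ at both ends. We also have

$$\vartheta h=h-h^2(1-Bq\Omega_V),\quad \ell=h(q-1),\quad M_i=3h^2q\,\Omega_i,\quad m_0=(B-1)M_V,\quad m=2Bm_0,$$

for $i=d,r,V$. The coefficients (10) thus have bounded derivatives of every order, and they tend exponentially to the following values.

| | Radiation epoch, $\tau\to-\infty$ | Dust epoch, $\tau\to+\infty$ |
|---|---|---|
| $h,\ \ell$ | $1-s,\ \ 2s$ | $\alpha,\ \ 2-\alpha$ |
| $M_d,\ M_r$ | $0,\ \ 3-\frac92s^2$ | $M,\ \ 0$ |
| $m_0$ | $\frac32s(s-2)$ | $2(\alpha^2-1)$ |
| $m_1$ | $3(1-s)(3+s)$ | $M+\frac{4(\alpha+1)(\alpha^2-1)}{\alpha-2}$ |
| $m_2$ | $4-2s$ | $\frac M3+\frac{4(\alpha+4)(\alpha^2-1)}{3(\alpha-2)}$ |

We call (11)–(13) with these constant values the *radiation system* and the *dust system*. Each involves $k$ only through $x$.

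## 4. Short Wavelength Solutions

### 4.1 The Growth Function

The usual quasi-static equation, with gravity enhanced by the factor $4/(3F)$ [1], is

$$\vartheta^2\mathcal D+(h-1)\vartheta\mathcal D=\tfrac23M_d\mathcal D,\qquad\text{or}\qquad (a\mathcal D')'=\frac{2D}{3F}\mathcal D . \tag{21}$$

We first describe its solutions, and then show that it governs the full system.

We use Levinson's theorem [20]. Suppose the matrix of a linear system differs by an integrable term, on a half-line, from a constant matrix with distinct eigenvalues $\lambda_j$ and eigenvectors $\mathbf e_j$. Then the system has solutions $e^{\lambda_j\tau}(\mathbf e_j+o(1))$.

The exponents of (21) are $0,s$ in the past and $p,p_-$ in the future. Let $\mathcal D$ be the unique solution with $\mathcal D\sim\eta^{s_+}$ as $\eta\to0$. In that limit $a\mathcal D'$ tends to a positive number if $s>0$, and to zero if $s<0$. By (21), $\mathcal D$ is therefore positive and increasing for all time. It cannot be the decaying solution in the future, so

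$$\mathcal D\sim K\eta^p\quad(\eta\to\infty),\qquad K>0. \tag{22}$$

A second positive solution is $\mathcal D_-=\mathcal D\int_\eta^\infty d\eta/(a\mathcal D^2)$. The rates $r_+=\vartheta\ln\mathcal D\geq0$ and $r_-=\vartheta\ln\mathcal D_-$ converge at both ends. Their difference, $\eta/(a\mathcal D\mathcal D_-)$, is positive and has limits $|s|$ and $p-p_-$. It is thus bounded away from zero.

### 4.2 Quasi-static Analysis

We separate slow and fast modes, as Weinberg did in GR [4]. Define

$$v=\Delta-\varphi,\quad v_1=\vartheta v+2(h-\ell)\varphi,\quad \varphi_1=\frac{\vartheta\varphi}{x},\quad \rho=\Delta-\Sigma,\quad \rho_1=\frac{\sqrt3\,\vartheta\Sigma}{x}.$$

Subtracting (12) from (11) removes the term $x^2\varphi$. The system becomes, exactly,

$$\begin{aligned}
\vartheta v&=v_1-2(h-\ell)\varphi, &\vartheta v_1&=(1-h)v_1+\tfrac23M_dv+\tfrac43M_r\rho+c\,\varphi,\\
\vartheta\varphi&=x\varphi_1, &\vartheta\varphi_1&=-x\varphi-(2h+\ell)\varphi_1+x^{-1}\left[\ell\,\vartheta v+\tfrac13M_d(v+\varphi)-m_2\varphi\right],\\
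\vartheta\rho&=\vartheta v+x\varphi_1-\frac{x\rho_1}{\sqrt3}, &\vartheta\rho_1&=\frac{x\rho}{\sqrt3},
\end{aligned} \tag{23}$$

where $c=2\vartheta(h-\ell)+2(h-1)(h-\ell)+m_2-m_1+\frac23M_d$.

This has the form $\vartheta\mathbf z=[x\mathsf A_1+\mathsf A_0(\tau)+O(1/x)]\mathbf z$. Here and below, implied constants depend only on $n$. The matrix $\mathsf A_1$ is constant and diagonalizable, with eigenvalues $\lambda_j=0,0,\pm i,\pm i/\sqrt3$. In its eigenbasis the diagonal blocks of $\mathsf A_0$ are as follows.

- On the kernel of $\mathsf A_1$, with coordinates $(v,v_1)$, the block is the matrix of (21).
- For $\pm i$ the left eigenvectors involve only $(\varphi,\varphi_1)$, and the entries are $-h-\ell/2$.
- For $\pm i/\sqrt3$ the right eigenvectors involve only $(\rho,\rho_1)$. Since $\mathsf A_0$ maps these into the kernel, the entries vanish.

Set $\mathsf T_{jl}=-(\mathsf A_0)_{jl}/(\lambda_j-\lambda_l)$ when $\lambda_j\ne\lambda_l$, and $\mathsf T_{jl}=0$ otherwise. Both $\mathsf T$ and $\vartheta\mathsf T$ are bounded. For $x$ above a threshold independent of $k$, the substitution $\mathbf z=(1+\mathsf T/x)\tilde{\mathbf z}$ is invertible. It removes the off-diagonal blocks of $\mathsf A_0$ up to $O(1/x)$. Writing the slow part of $\tilde{\mathbf z}$ as $\xi_1(1,r_+)+\xi_2(1,r_-)$, we reach

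$$\vartheta\xi=[\mathsf L+O(1/x)]\xi,\qquad \mathsf L=\mathrm{diag}\left(r_+,\ r_-,\ \pm ix-h-\tfrac\ell2,\ \pm\tfrac{ix}{\sqrt3}\right), \tag{24}$$

with $\Delta=\xi_1+\xi_2+\xi_3+\xi_4+O(|\xi|/x)$.

Let $\hat\xi=\xi/\mathcal D$, and start at a time $\sigma$ with $x(\sigma)$ above the threshold. Every entry of $\mathsf L-r_+$ has non-positive real part, and $\int_\sigma^\infty d\tau/x=1/x(\sigma)$. Gronwall's inequality therefore gives $|\hat\xi(\tau)|=O(|\hat\xi(\sigma)|)$ for $\tau\ge\sigma$.

Since $h+\ell/2=h(1+q)/2$ is bounded away from zero, the second, third and fourth entries of $\mathsf L-r_+$ have real part below some $-\epsilon<0$. Variation of constants now yields

$$\frac{\Delta(\tau)}{\mathcal D(\tau)}=\hat\xi_1(\sigma)+O\big(|\hat\xi(\sigma)|\big)\left[\frac1{x(\sigma)}+e^{-\epsilon(\tau-\sigma)}\right],\qquad \tau\ge\sigma . \tag{25}$$

This justifies the quasi-static equation for every solution, uniformly through equality, with no assumption on the size of $\Delta_r$. Letting $\tau\to\infty$ and then $\sigma\to\infty$ shows that $\Delta/\mathcal D$ and $\hat\xi_1$ have a common finite limit. The same argument applies to the radiation and dust systems, with $\mathcal D$ replaced by $x^{s_+}$ and $x^p$.

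## 5. Long Wavelength Solutions

For $\mathbf y=(\Delta,\vartheta\Delta,\varphi,\vartheta\varphi,\Sigma,\vartheta\Sigma)$, equations (11)–(13) read $\vartheta\mathbf y=[\mathsf A(\tau)+x^2\mathsf B]\mathbf y$, with $\mathsf B$ constant. The limits $\mathsf A_r$ and $\mathsf A_d$ of $\mathsf A$ have eigenvalues $0$ and $1$ from (13). Their other eigenvalues are the roots of, respectively,

$$(\lambda-2)(\lambda+2-s)(\lambda^2+\lambda+4-6s^2),\qquad I(\lambda)=(\lambda-2)(\lambda+\alpha+1)(\lambda-\gamma_+)(\lambda-\gamma_-). \tag{26}$$

In both cases $2$ is a simple eigenvalue, and all the others have real part at most $1$. On each half-line $\mathsf A-2$ is thus an integrable perturbation of a matrix whose exponential is bounded forward in time. By Gronwall's inequality its propagator $\Pi(\tau,\sigma)$ is uniformly bounded for $\tau\ge\sigma$.

Write $\mathbf y=x^2\mathbf u$. Let $\mathbf e_r$ be the eigenvector of $\mathsf A_r$ with eigenvalue $2$ given by

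$$\Delta=\frac{(5+s)\,x^2}{(4-s)(5-3s^2)},\qquad \varphi=\frac{2s\,x^2}{(4-s)(5-3s^2)},\qquad\Sigma=0 . \tag{27}$$

By (14) it has $\psi\to-1$ as $x\to0$. The *adiabatic mode of unit amplitude* is the solution with $\mathbf u\to\mathbf e_r$ as $\eta\to0$. We now construct it.

For $k=0$, variation of constants gives a unique solution $\mathbf u_0$ of $\vartheta\mathbf u_0=(\mathsf A-2)\mathbf u_0$ tending to $\mathbf e_r$ in the past. In the future it tends to a vector $\mathbf e_d$ with $\mathsf A_d\mathbf e_d=2\mathbf e_d$. Along it $\Sigma=0$, because $\vartheta(\vartheta-1)\Sigma=0$ has no other solution of order $\eta^2$. Equation (15) then shows that $\psi$ is conserved. Hence $\mathbf e_d$ is the eigenvector with $\psi=-1$.

For $k>0$ the adiabatic mode is the unique solution of

$$\mathbf u(\tau)=\mathbf u_0(\tau)+\int_{-\infty}^\tau\Pi(\tau,\sigma)\,k^2e^{2\sigma}\,\mathsf B\,\mathbf u(\sigma)\,d\sigma \tag{28}$$

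that is bounded in the past. The $j$th term of the iteration series is at most $C(Cx^2)^j/j!$, with $C$ independent of $k$.

Hold $x$ fixed. Then $k\to\infty$ sends $\tau\to-\infty$, while $k\to0$ sends $\tau\to+\infty$. At fixed $\tau-\sigma$, the propagator tends to $e^{(\mathsf A_{r,d}-2)(\tau-\sigma)}$ and $\mathbf u_0$ tends to $\mathbf e_{r,d}$. Dominated convergence, term by term, gives

$$\lim_{k\to\infty}\mathbf y(k,x/k)=\mathbf y^{\rm rad}(x),\qquad \lim_{k\to0}\mathbf y(k,x/k)=\mathbf y^{\rm dust}(x). \tag{29}$$

These are the solutions of the radiation and dust systems that behave as $x^2\mathbf e_r$ and $x^2\mathbf e_d$ at small $x$. By section 4, the limits

$$C_r=\lim_{x\to\infty}x^{-s_+}\Delta^{\rm rad}(x),\qquad C_d=\lim_{x\to\infty}x^{-p}\Delta^{\rm dust}(x) \tag{30}$$

exist. It remains to find them.

## 6. Solutions at All Wavelengths

### 6.1 Perturbations in the Radiation-dominated Epoch

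In the radiation system the dust is a test fluid. The metric $Fg_{ab}$ has scale factor proportional to $\eta$. It obeys Einstein's equations with radiation and the scalar field $\sqrt{3/2}\,\ln F$, which has an exponential potential [16]. The field carries a fraction $\omega$ of the energy, and we abbreviate

$$\omega=\tfrac32s^2\in(0,1),\qquad \kappa=3-2\omega\in(1,3),\qquad g=4\omega(1-\omega)\le1 .$$

Work in the longitudinal gauge of this metric, with Bardeen potential $\Phi$. Let the perturbation of $\ln F$ be $2s\chi$. Let the velocity divergences of radiation and dust be $k^2\eta u$ and $k^2\eta w$. The standard scalar field, fluid and constraint equations [21] become

$$\begin{aligned}
&(\vartheta^2+\vartheta+4+x^2)\chi=(4\vartheta+2)\Phi,\qquad (\vartheta^2+\vartheta+\tfrac13x^2)u=2\vartheta\Phi,\\
&(\vartheta+1)\Phi=2\omega\chi+2(1-\omega)u,\\
&-x^2\Phi-3(\vartheta+1)\Phi=2\omega(\vartheta\chi-\chi-\Phi)+6(1-\omega)(\vartheta u+u-\Phi).
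\end{aligned} \tag{31}$$

Introduce the curvature perturbations $X=\chi+\Phi$ and $Y=u+\Phi$, their mean $\zeta=\omega X+(1-\omega)Y$, and their difference $S=X-Y$. The constraints become

$$(\vartheta+3)\Phi=2\zeta,\qquad x^2\Phi=-2\kappa\,\vartheta\zeta+g(\vartheta+2)S . \tag{32}$$

Using them to eliminate $\Phi$ from the first line of (31), we find

$$\begin{aligned}(\vartheta^2+\vartheta+x^2)X&=-4(1-\omega)[\vartheta Y+(1-2\omega)S],\\ (3\vartheta^2+3\vartheta+x^2)Y&=4\omega[\vartheta X+2(1-\omega)S].\end{aligned} \tag{33}$$

Conversely, given a solution of (33), define $\Phi$ by the second equation of (32). The sum of the equations (33) with weights $\omega$ and $1-\omega$ gives the first equation of (32), and (31) follows.

The regular solution is

$$(\zeta,S)=\sum_{j=0,2,4,\dots}\frac{(-1)^{j/2}x^j}{(j+1)!}\,(\zeta_j,S_j),\qquad \zeta_0=1,\quad S_0=0,$$

where (33) is equivalent to

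$$\begin{aligned}3[j^2+j+4(1-\omega)]S_j&=\kappa j(j+1)S_{j-2}+2j(j-1)\zeta_{j-2},\\ \kappa\zeta_j&=\zeta_{j-2}+\frac{g(j+2)}{2j}S_j .\end{aligned} \tag{34}$$

The coefficients grow at most geometrically, so the series is entire.

The dust moves in the physical metric, whose lapse and curvature potentials are $\Phi-s\chi$ and $\Phi+s\chi$. Its Euler equation is

$$(\vartheta+2-s)w=(1+s)\Phi-sX, \tag{35}$$

of which we take the regular solution. At $x=0$ we have $\Phi=2/3$ and $\chi=u=w=1/3$.

The time shift $\eta w$ takes us to the dust frame. There $\psi=\Phi+s\chi+(1-s)w$, and

$$\varphi=2s(\chi-w),\qquad \tfrac14\Delta_r=\vartheta u+u-2\Phi+\psi,\qquad \Delta=3\psi-3-\int_0^x y\,w(y)\,dy .$$

The last formula is the integrated continuity equation. All three quantities are $O(x^2)$, and $\psi(0)=1$. This solution is therefore $-\mathbf y^{\rm rad}$.

To bring the integral into a form suited to large $x$, define

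$$G=c_1(1-\zeta)+c_2S,\qquad c_1=(1-s)(6+7s),\qquad c_2=(1-\omega)(4+13s+7s^2),$$

$$J=x^2w-s\,\vartheta X-c_1(1-\zeta)-s(1+7s)(1-\omega)S .$$

By (35), $(\vartheta-s)(x^2w)=(1+s)x^2\Phi-sx^2X$. Substituting $x^2\Phi$ from (32) and $x^2X$ from (33) gives

$$(\vartheta-s)J=sG,\qquad\text{and hence}\qquad x^2w=\vartheta\left(\frac Js+sX\right)-4(1-\omega)(1+3s)S . \tag{36}$$

Since $J=O(x^2)$, integration yields the dust contrast at every wavelength:

$$\Delta^{\rm rad}=x^s\int_0^x\frac{G\,dy}{y^{1+s}}+3-s-4(1-\omega)(1+3s)\int_0^x\frac{S\,dy}{y}-2sX-3(1-s)(\Phi+w). \tag{37}$$

As a check, set $s=0$. Then $S$ drops out and $\zeta=\sqrt3\sin(x/\sqrt3)/x$. At large $x$, (37) becomes $6[\ln(x/\sqrt3)+\gamma_E-\frac12]$, where $\gamma_E$ is Euler's constant. This is the GR result [3, 4].

We show in (42) that $X$ and $Y$ are $O(1/x)$. By (32) and (35), so are $\Phi$ and $w$. Equation (37) then gives

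$$C_r=\begin{cases}\displaystyle\int_0^\infty\frac{G\,dx}{x^{1+s}},& s>0,\\[3mm]\displaystyle 2+6s-\frac6s-4(1-\omega)(1+3s)\int_0^\infty\frac{S\,dx}{x},&s<0 .\end{cases} \tag{38}$$

#### Positivity of the Amplitude

The sign of (38) is not evident, since $\zeta$ and $S$ oscillate. We control small $x$ by the series and large $x$ by an energy estimate.

*Small $x$.* By (34), $\zeta_j$ and $S_j$ are positive for $j\ge2$. The first coefficients satisfy

$$S_2=\frac{2}{3(5-2\omega)}<\frac29,\qquad \zeta_2=\frac{5+4\omega}{2}S_2<1,\qquad \frac{S_4}{S_2}=\frac{2(15+\omega)}{3(6-\omega)}<\frac{32}{15}. \tag{39}$$

It follows that $S_4\le\frac23\zeta_2$. Hence $\kappa\zeta_4\le(1+g/2)\zeta_2$, and so $\zeta_4\le\zeta_2$.

For $j\ge4$, the first line of (34) gives $\zeta_{j-2}\le3S_j$ and $3S_{j+2}\le\kappa S_j+2\zeta_j$. The second line then gives $\frac12gS_j\le\kappa\zeta_j\le\frac{15}4S_j$. Therefore

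$$S_{j+2}\le\left(\frac\kappa3+\frac5{2\kappa}\right)S_j\le3S_j,\qquad \zeta_{j+2}\le\frac{\zeta_j+2gS_j}{\kappa}\le5\zeta_j .$$

Put $x_0^2=40/3$. With these ratios, the remainder estimate for alternating series gives

$$\begin{aligned}
&1-\zeta\ge\zeta_2\left(\frac{x^2}6-\frac{x^4}{120}\right),\qquad |S|\le\frac{S_2x^2}{6} &&(x\le x_0),\\
&\zeta>0,\qquad (xS)_x\le0 &&(x\le\sqrt5),
\end{aligned} \tag{40}$$

where the subscript $x$ denotes $d/dx$.

*Large $x$.* With $U=(1-\omega)S-\zeta$, equations (33) read

$$(xX)_{xx}+xX=-\frac{4(1-\omega)}x[(xY)_x+U],\qquad 3(xY)_{xx}+xY=\frac{4\omega}x[(xX)_x+U].$$

Define $\mathcal E=\mathcal E_1+\mathcal E_2+g(1-\omega)S^2$, where

$$\mathcal E_1=\omega(xX)_x^2+3(1-\omega)(xY)_x^2,\qquad \mathcal E_2=x^2[\omega X^2+(1-\omega)Y^2]=x^2[\zeta^2+\tfrac14gS^2].$$

The products $(xX)_x(xY)_x$ cancel on differentiation, leaving

$$\mathcal E_x=\frac{2g}{x}\left[\zeta\,(xS)_x-(1-\omega)S^2\right],\qquad \mathcal E(0)=\kappa . \tag{41}$$

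By (40), $\mathcal E\le\kappa$ for $x\le\sqrt5$. The Cauchy–Schwarz inequality gives $(xS)_x^2\le4\kappa\mathcal E_1/(3g)\le4\mathcal E_1/g$. Also $x^2\zeta^2\le\mathcal E_2$, so $\mathcal E_x\le2\sqrt g\,\mathcal E/x^2$. Integrating from $\sqrt5$ and using $\kappa\le3e^{-2\omega/3}$, we find

$$\ln\frac{\mathcal E}3\le\frac4{\sqrt5}\sqrt{\omega(1-\omega)}-\frac{2\omega}3\le\frac12\left(\sqrt{\frac{16}5+\frac49}-\frac23\right)<0.622 .$$

Consequently, for all $x>0$,

$$\zeta^2+\omega(1-\omega)S^2<\frac{5.6}{x^2}=0.42\,\frac{x_0^2}{x^2}. \tag{42}$$

*The case $s>0$.* From the definitions, $c_2/c_1<(1-\omega)(1+s)/(1-s)$. With (39), this gives

$$\frac{c_2S_2}{c_1\zeta_2}<\frac{(2-3s^2)(1+s)}{(1-s)(5+6s^2)}<\frac23 .$$

The last inequality is equivalent to $4-16s+21s^2-3s^3>0$. It holds because the left side exceeds $4-16s+18s^2$, which is always positive. By (40),

$$\int_0^{x_0}\frac{G\,dx}{x^{1+s}}\ge c_1\zeta_2\int_0^{x_0}\left(\frac{x^2}{18}-\frac{x^4}{120}\right)\frac{dx}{x^{1+s}}=\frac{c_1\zeta_2\,s\,x_0^{2-s}}{18(2-s)(4-s)}>0 .$$

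For the rest of the integral, note that $3(1-s)^2-(1-\omega)=\frac12(3s-2)^2\ge0$. Hence

$$1+\frac{c_2^2}{c_1^2\,\omega(1-\omega)}<1+\frac{2(1+s)^2}{s^2}<\frac{9(1+s)^2}{4s^2}.$$

By Cauchy–Schwarz and (42), $|c_1\zeta-c_2S|\le\frac32\sqrt{0.42}\;c_1(1+s)x_0/(sx)$. It follows that

$$\int_{x_0}^\infty\frac{G\,dx}{x^{1+s}}\ge\frac{c_1}{s\,x_0^{s}}\left(1-\tfrac32\sqrt{0.42}\right)>0 .$$

*The case $s<0$.* Splitting the integral at $x_0$ and using (39), (40) and (42), we obtain

$$\left|\int_0^\infty\frac{S\,dx}x\right|\le\frac14+\frac{0.53}{|s|\sqrt{1-\omega}} .$$

Moreover $|1+3s|\sqrt{1-\omega}\le1$. This is immediate for $|s|\le2/3$, and otherwise the left side is below $(\sqrt6-1)/\sqrt3$. Since $|s|<\sqrt{2/3}$, equation (38) gives

$$C_r\ge1-6|s|+\frac{3.88}{|s|}>0.8 .$$

We conclude that $C_r>0$ for every $n$ in (1).

### 6.2 Perturbations in the Dust-dominated Epoch

Here $M_r=0$, so (11) and (12) close. Their difference does not contain $x$:

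$$P(\vartheta)\Delta=Q(\vartheta)\varphi,\qquad Q(\lambda)=P(\lambda)-4(\alpha-1)(\lambda+\beta),\qquad \beta=\frac{(\alpha+1)(2\alpha-1)}{3(\alpha-2)} . \tag{43}$$

It is solved identically by $\Delta=Q(\vartheta)Z$ and $\varphi=P(\vartheta)Z$. The polynomial $I$ of (26) can be written as

$$I(\lambda)=(\lambda^2+3\lambda+m_2)P(\lambda)-\left[(2-\alpha)\lambda+\tfrac13M\right]Q(\lambda),$$

so (12) reduces to

$$I(\vartheta)Z+x^2P(\vartheta)Z=0 . \tag{44}$$

This is a generalized hypergeometric equation. Its exponents at $x=0$, the roots of $I$, are the long wavelength exponents of [6, 7] in conformal time. Its algebraic exponents at infinity, the roots of $P$, are the quasi-static exponents of [7].

Suppose first that $\alpha\ne1$. Insert $Z=\sum_{j\ge0}Z_jx^{2j+2}$, which gives $I(2j+2)Z_j=-P(2j)Z_{j-1}$. By (14), the normalization $\psi\to-1$ requires

$$\frac2{Z_0}=(M+2\alpha+4)Q(2)+3\alpha(\alpha-5)P(2)=-2(\alpha-1)(\alpha+3)(2-\gamma_+)(2-\gamma_-).$$

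The adiabatic mode at every wavelength is therefore

$$\Delta^{\rm dust}=Z_0\,Q(\vartheta)\left[x^2\,{}_2F_3\!\left(1-\frac p2,\,1-\frac{p_-}2;\ \frac{\alpha+5}2,\,2-\frac{\gamma_+}2,\,2-\frac{\gamma_-}2;\ -\frac{x^2}4\right)\right]. \tag{45}$$

We use the standard expansion of ${}_2F_3(a_1,a_2;b_1,b_2,b_3;-x^2/4)$ at large $x$ [22, §16.11], which may be differentiated term by term. For $a_1<a_2$, its algebraic part has leading term

$$\frac{\Gamma(a_2-a_1)}{\Gamma(a_2)}\prod_{i=1}^3\frac{\Gamma(b_i)}{\Gamma(b_i-a_1)}\left(\frac x2\right)^{-2a_1}.$$

Its oscillating part is of order $x^{\nu}$, with $\nu=\frac12+\sum a_i-\sum b_i$. In (45), $\nu=-5-\alpha/2$, so the oscillations in $\Delta^{\rm dust}$ decay as $x^{-1-\alpha/2}$. Since $Q(p)=-4(\alpha-1)(p+\beta)$, we obtain

$$C_d=2^{1-p}(p+\beta)\,\frac{\Gamma\!\left(\frac{\alpha+3}2\right)\Gamma\!\left(\frac{p-p_-}2\right)}{\Gamma\!\left(\frac{\alpha+3+p}2\right)\Gamma\!\left(1-\frac{p_-}2\right)}\ \prod_\pm\frac{\Gamma\!\left(1-\frac{\gamma_\pm}2\right)}{\Gamma\!\left(1+\frac{p-\gamma_\pm}2\right)} . \tag{46}$$

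If $\alpha=1$, then $P=Q=\lambda^2-4$. Substitution in (12), (14) and (43) verifies the solution

$$\varphi=\frac23\left[1-\frac{2J_1(x)}x\right],\qquad \Delta^{\rm dust}=\frac{x^2}6+\varphi ,$$

where $J_1$ is the Bessel function. Thus $C_d=1/6$, which is also the value of (46).

All the Gamma functions in (46) have arguments with positive real part, and these are real or occur in conjugate pairs. Also $\beta\ge0$ unless $1/2<\alpha\le1$. In that range $\beta\ge-2/3$, while $P(1)<0$ gives $p>1$. Hence $C_d>0$ for every $n$ in (1).

As a check, take $n=5/4$. Then $\alpha=5$ and $p=2$, and the series terminates to give $\Delta^{\rm dust}=x^2/16$. Formula (46) also gives $1/16$.

## 7. The Transfer Function and the Mészáros Effect

By (22) and (25), the limit $T(k)=K\lim_{\eta\to\infty}\Delta/\mathcal D$ exists for every $k>0$. To find its two ends, fix a large number $x_1$ and apply (25) at $\sigma=\ln(x_1/k)$.

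As $k\to\infty$, we have $\mathcal D(\sigma)\sim(x_1/k)^{s_+}$. The map from $\mathbf y$ to $\xi$ at time $\sigma$ tends to that of the radiation system. By (29), $k^{-s_+}\hat\xi(\sigma)\to\hat\xi^{\rm rad}(x_1)$. For any $\eta_0>0$, equation (25) therefore gives

$$\limsup_{k\to\infty}\ \sup_{\eta\ge\eta_0}\left|\frac{\Delta(k,\eta)}{k^{s_+}\mathcal D(\eta)}-\hat\xi^{\rm rad}_1(x_1)\right|=O\!\left(\frac{|\hat\xi^{\rm rad}(x_1)|}{x_1}\right).$$

Now let $x_1\to\infty$. By section 4, $\hat\xi^{\rm rad}$ stays bounded and its first component tends to $C_r$. Thus

$$\Delta(k,\eta)=C_r\,k^{s_+}\,\mathcal D(\eta)\,[1+o(1)]\qquad(k\to\infty), \tag{47}$$

uniformly for $\eta\ge\eta_0$. This covers times before, during and after equality.

As $k\to0$, we have instead $\mathcal D(\sigma)\sim K(x_1/k)^p$, so $Kk^{-p}\hat\xi(\sigma)\to\hat\xi^{\rm dust}(x_1)$. Taking $\tau\to\infty$ in (25), then $k\to0$, and then $x_1\to\infty$, gives $k^{-p}T(k)\to C_d$. This completes the proof of (4).

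Two meanings of the Mészáros effect, which go together in GR, can now be compared.

The first, used in [7], is that sub-horizon dust perturbations in the radiation epoch grow more slowly than the scale factor. Because $C_r\neq0$, we have $\Delta^{\rm rad}/a\propto\eta^{s_++s-1}$ at large $x$. This tends to zero if and only if $s<1/2$, that is, $n>2/3$. In this sense the bound of [7] is necessary and sufficient for the adiabatic mode of the full equations.

The second is that modes entering the Hubble radius before equality are suppressed relative to the spectrum of those entering later. By (4),

$$\frac{T(k)}{C_dk^p}\sim\frac{KC_r}{C_d}\,k^{-(p-s_+)}\qquad(k\to\infty). \tag{48}$$

The exponent $p-s_+$ is always positive. For $n>1$ we have $s_+=0$, and for $3/4<n<1$ we have $p=2>s$. For $n<3/4$, the relation $\alpha=4(1-s)/(2+s)$ gives

$$P(s)=\tfrac14\alpha\,s(2-s)-\tfrac23M\le\tfrac14\alpha-\tfrac23M=\tfrac23\left(\alpha^2-\tfrac{69}8\alpha+2\right).$$

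The right side is convex in $\alpha$ and negative at both $\alpha=1/4$ and $\alpha=1$. Hence $P(s)<0$ and $s<p$.

Small scales are therefore suppressed for every $n$ in (1), including those below $2/3$. For example, at $n=1/2$ the transfer function bends from $k^{3/2}$ to $k^{2/3}$. For $n>1$ it tends to a constant, whereas in GR it grows as $\ln k$.

The proof of (4) uses the form of $f$ only through the properties established in section 3. It therefore extends to any $f(R)$ with a flat radiation–dust history on $0<\eta<\infty$ that meets three conditions:

- $F>0$ and $f_{RR}\ne0$ along the history.
- The coefficients (10) have bounded first and second $\tau$-derivatives.
- They tend exponentially to the tabulated radiation values for an index $n_1$, and to the dust values for an index $n_2$, both in (1).

Any change of sign of $h+\ell/2$ is then confined to a finite interval, and affects only the constants in (25). Equations (4) and (47) hold with $s$ and $C_r$ evaluated at $n_1$, and with $p$ and $C_d$ evaluated at $n_2$. The intermediate form of $f$ enters (4) only through $K$.

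## 8. Conclusions

We have connected the short and long wavelength solutions of [6, 7], both across the Hubble radius and across radiation–dust equality. Equations (37) and (45) give the adiabatic dust perturbation at all wavelengths in the two epochs. Estimate (25) shows that the quasi-static equation carries sub-horizon modes from one epoch to the other. Together they determine both ends of the transfer function from the primordial curvature perturbation.

The mode $t^{1-n}$ is always excited when $n<1$, so $n>2/3$ is the exact condition for growth slower than the expansion. The suppression of small scales does not require that condition, and holds throughout the range (1).

These results concern linear perturbations of non-interacting perfect fluids. We have not obtained $C_r$ or $K$ in closed form: the first is a convergent integral of an explicit series, and the second is fixed by the scale-independent equation (21). The limits are taken at fixed $n$ and are not uniform as $n\to1$. Pure $R^n$ gravity is tightly constrained by Solar System data [16], so the practical use of these solutions lies in models that are only asymptotically of this form, and in testing numerical codes that avoid the quasi-static approximation.
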